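# An elementary proof that the holonomy groupoid of a Lie algebroid is longitudinally smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi and Villatoro defined the holonomy groupoid of a Lie algebroid. Their main theorem says that its restriction to each leaf is a Lie groupoid. We prove this by writing down charts, using only flows of sections and the inverse function theorem. The same charts give its Lie algebroid and its universal property. We also show that, of the two descriptions of "strongly central elements" in their paper, only one gives the correct Lie algebroid.

## 1. Statement and previous work

### The groupoid

Let $A\to M$ be a Lie algebroid with anchor $\rho$. Let $P$ be the set of smooth time-dependent sections $\alpha=(\alpha_t)_{t\in[0,1]}$ with uniformly compact support. Each $\alpha$ has an adjoint flow $\Phi^t_\alpha$ by automorphisms of $A$. We put $\Phi_\alpha=\Phi^1_\alpha$, and use the same symbol for an automorphism and its base map. For a time-independent section $v\in\Gamma_c(A)\subset P$ we write $e^{v}=\Phi_v$.

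The set $P$ is a group under the flow product of [DK, JV]:
$$(\alpha\bullet\beta)_t=\alpha_t+(\Phi^t_\alpha)_*\beta_t,\qquad (\alpha^{-1})_t=-(\Phi^t_\alpha)^{-1}_*\alpha_t,\qquad \Phi^t_{\alpha\bullet\beta}=\Phi^t_\alpha\Phi^t_\beta .$$
Let $P_x$ be the subgroup of those $\varepsilon$ with $\varepsilon_t(x)=0$ for all $t$, and let $N_x=\{\Phi_\varepsilon:\varepsilon\in P_x\}$.

A *slice* through $x$ is a submanifold $S\ni x$, transverse to $\rho$, with $T_xM=T_xS\oplus\rho(A_x)$. It carries the subalgebroid $A_S=\rho^{-1}(TS)$. Only germs at $x$ matter, and we shrink slices freely.

Let $K_x$ be the set of those $\Phi_\alpha$ that agree with an element of $N_x$ on $A_S$, for some slice $S$ through $x$. Two pairs $(\alpha,x)$ and $(\beta,x)$ are *holonomic* if $\Phi_\beta^{-1}\Phi_\alpha\in K_x$. This is the relation of [JV]: the two flows induce the same germ between slice algebroids, up to flows of sections vanishing at the endpoints. The classes $[\alpha,x]$, viewed as arrows from $x$ to $\Phi_\alpha x$, form the *holonomy groupoid* $\operatorname{Hol}(A)$, with product
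$$[\alpha,\Phi_\beta x]\,[\beta,x]=[\alpha\bullet\beta,x].$$
We recheck in §2 that this is well defined.

### The theorem

A local section is *central* if it commutes with all sections over its domain. By the Leibniz rule, its anchor is zero. Put
$$Z_x=\{\zeta(x):\ \zeta\text{ is a central section defined near }x\}.$$
Automorphisms preserve $Z$, so $Z$ has constant rank along each leaf.

Throughout, **$L$ is either a leaf of $A$ or, if $Z$ has constant rank, all of $M$.** A *plot* of $\operatorname{Hol}(A)|_L$ is a map, defined on a manifold, that is locally of the form $q\mapsto[\alpha^q,y^q]$. Here $y^q\in L$ is smooth in $q$, and $\alpha^q$ is a smooth family in $P$ with uniformly compact support. As usual, a Lie groupoid has Hausdorff source fibres but need not itself be Hausdorff.

**Theorem.** *Let $A$ be any Lie algebroid, and let $H=\operatorname{Hol}(A)|_L$.*

1. *$H$ is a source-connected Lie groupoid, and the smooth maps into $H$ are exactly the plots.*
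2. *The formula $\kappa(\beta(y))=\frac{d}{dt}\big|_{0}[t\beta,y]$, for $\beta\in\Gamma_c(A)$, defines a surjective Lie algebroid morphism $\kappa:A|_L\to\operatorname{Lie}(H)$ with kernel $Z|_L$.*
3. *If $L=M$ and $G$ is a source-connected Lie groupoid integrating $A$, there is a unique Lie groupoid morphism $F:G\to\operatorname{Hol}(A)$ with $\operatorname{Lie}(F)=\kappa$.*

*In particular, if $Z=0$, then $\operatorname{Hol}(A)$ integrates $A$ and is its terminal source-connected integration.*

### Previous work

Androulidakis and Skandalis [AS] constructed the holonomy groupoid of a singular foliation, and Debord [De] proved its longitudinal smoothness. Its description by slices and paths is due to Androulidakis–Zambon [AZ] and Garmendia–Villatoro [GV]. Tribouillard and Zambon [TZ] study a different holonomy groupoid, attached to a singular subalgebroid and a chosen local integration.

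For $\operatorname{Hol}(A)$, the only earlier argument I know is that of Joshi and Villatoro [JV, Theorems 6.8, 6.13, 6.21]. It uses:

- the existence of local integrations, and special ones among them;
- the Weinstein groupoid and the homotopy invariance of holonomy;
- a second notion of holonomy, for local groupoids;
- a quotient theorem for local groupoids, and an analysis of their centres and conjugacy classes.

### What is new

The proof below needs none of these ingredients, and it uses no theorem on singular foliations. One ordinary differential equation defines a logarithm (§3). One computation identifies the small elements with trivial holonomy (§4). The charts then follow from the inverse function theorem.

One statement of [JV] needs correcting. Their Theorem 6.13 gives the Lie algebroid as the quotient of $A|_L$ by the "strongly central" elements, and these are described in two ways. Their Remark 6.11 speaks of extending locally to a section that commutes with all sections, which gives our $Z$. Their Definition 6.10 asks only for a section with values in the centres of the isotropy Lie algebras. Call the resulting set $\mathcal{SZ}$.

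In §6 we show that $Z=\mathcal{SZ}$ at regular points, and that $Z=0$ if and only if $\mathcal{SZ}=0$. We also show that **the formula with $\mathcal{SZ}$ is false in general.** Thus we prove longitudinal smoothness and the terminal property exactly as stated in [JV], and the formula for the Lie algebroid in its correct form.

Several ingredients have known origins. The charts are modelled on the path-holonomy bisubmersions of [AS]. The map $\theta$ of §3 is a Maurer–Cartan form of the kind used in [DK, CMS]. Applying a lower bound for periods to a finite-dimensional family of vector fields is Debord's idea [De]; see also [CF].

## 2. Flows, and one morphism

We use three standard facts about flows.

**(F1)** $\Phi^t_\alpha$ is the flow of the *complete lift* of $\alpha_t$. This is the linear vector field on $A$ that covers $\rho(\alpha_t)$ and acts on fibrewise linear functions by $\mathcal L_{\alpha_t}=d\iota_{\alpha_t}+\iota_{\alpha_t}d$. It vanishes over any open set where $\alpha_t$ is central. The flow exists as long as the base flow does, and on a tangent algebroid it is the derivative of the base flow. We have $\frac{d}{dt}e^{tv}_*b=e^{tv}_*[b,v]$.

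**(F2)** If a Lie algebroid morphism relates two time-dependent sections, it intertwines their flows. Indeed, pullback by the morphism intertwines $d$ and the contractions, hence the Lie derivatives. So the complete lifts are related.

**(F3)** If $X_t$ is a smooth family of complete vector fields with $X_0=0$, then $t\mapsto\exp X_t$ is the flow of $\int_0^1(\exp sX_t)_*\dot X_t\,ds$. This is variation of constants.

Let $V\subset\Gamma_c(A)$ be a finite-dimensional subspace. For $v,w\in V$ put
$$\Theta_vw=\int_0^1e^{sv}_*w\,ds\ \in\Gamma_c(A).$$
We write elements of the product algebroid $A\times TV$ as $(a,v,w)$, where $w$ is a tangent vector at $v$.

**Lemma 1.** *The map*
$$\Psi:A\times TV\to A,\qquad \Psi(a,v,w)=e^va+(\Theta_vw)(e^vz)\quad(a\in A_z),$$
*is a Lie algebroid morphism.*

*Proof.* Let $E^t$ be the flow of the tautological section $\xi(z,v)=(v(z),v,0)$. By (F2), $E^t(a,v,0)=(e^{tv}a,v,0)$. The constant vector field $\partial_w$ on $V$ satisfies $[\partial_w,\xi]=w$, where the right side is a section of the factor $A$. Hence $\frac{d}{dt}E^t_*\partial_w=e^{tv}_*w$, and so $E^1_*\partial_w=\partial_w+\Theta_vw$. Therefore $\Psi=\mathrm{pr}_A\circ E^1$, a composite of morphisms. ∎

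This gives at once the splitting theorem of Dufour, Fernandes and Weinstein (see [Fe]).

**Lemma 2.** *Let $S$ be a slice through $x$. Choose $V_0\subset\Gamma_c(A)$ so that $u\mapsto\rho(u(x))$ is an isomorphism $V_0\to\rho(A_x)$.*

*(a) Near $(x,0)$, the map $\Psi:A_S\times TV_0\to A$ is an isomorphism covering $(z,u)\mapsto e^uz$.*

*(b) Every central section of $A_S$ extends, near $x$, to a central section of $A$.*

*(c) $N_x$ acts transitively on germs of slices through $x$.*

*Proof.* (a) At $(x,0)$, the base map has derivative $(X,w)\mapsto X+\rho(w(x))$, and the fibre map is $(a,w)\mapsto a+w(x)$. Both are invertible, since $(A_S)_x=\ker\rho_x$.

(b) In the product, extend the section constantly in $u$. It has zero anchor and commutes with the sections of both factors, so it is central.

(c) In the product, any other slice is a graph $u=f(z)$ with $f(x)=0$. The section $f(z)$ of the factor $TV_0$, cut off away from $x$, lies in $P_x$. Its time-one flow carries $S$ to the graph. ∎

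We can now check the definition of $\operatorname{Hol}(A)$. By (F2), $gN_xg^{-1}=N_{gx}$ for every automorphism $g$. Suppose $h=n$ on $A_S$ and $S=m(S')$, with $n,m\in N_x$. Then $h=(hm^{-1}h^{-1})nm$ on $A_{S'}$, and the right side lies in $N_x$. By (c), "some slice" in the definition of $K_x$ can thus be replaced by "every slice". It follows that $K_x$ is a group and that $\Phi_\alpha K_x\Phi_\alpha^{-1}=K_{\Phi_\alpha x}$. So $\operatorname{Hol}(A)$ is a groupoid.

## 3. The logarithm

Fix $x\in M$, and choose $V\subset\Gamma_c(A)$ so that evaluation $\mathrm{ev}_x:V\to A_x$ is an isomorphism. There are an open neighbourhood $U$ of $x$ and an open ball $B\subset V$ about $0$ such that, for $z\in U$ and $v\in B$:

**(C1)** the linear map $\theta_{z,v}:V\to A_{e^vz}$, $w\mapsto(\Theta_vw)(e^vz)$, is invertible;

**(C2)** if $e^vz=z$, then $\rho(v(z))=0$.

Condition (C1) holds near $(x,0)$ because $\theta_{z,0}=\mathrm{ev}_z$.

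Condition (C2) is a weak form of Yorke's period bound [Y], with the following classical proof. Shrink $U$ and $B$ so that each curve $c(t)=e^{tv}z$, $0\le t\le1$, stays in a coordinate ball on which $\rho(v)$ is $\frac12$-Lipschitz. Suppose $c(1)=c(0)$, and let $m=\max|\dot c|$. Then
$$|\dot c(t)|=\Big|\int_0^1\big(\dot c(t)-\dot c(s)\big)\,ds\Big|\le\tfrac12\max_s|c(t)-c(s)|\le \tfrac m2,$$
so $m=0$.

For $\alpha\in P$ and $z\in U$, consider the ordinary differential equation in $B$
$$\dot\lambda_t=\theta_{z,\lambda_t}^{-1}\big(\alpha_t(e^{\lambda_t}z)\big),\qquad\lambda_0=0. \tag{1}$$
If the solution exists on $[0,1]$, put $\log(\alpha,z)=\lambda_1$. In any smooth family of pairs $(\alpha,z)$, the logarithm is defined on an open set of parameters and is smooth there. Since $\Theta_{tv}v=v$, substituting $\lambda_t=tv$ in (1) gives
$$\log(v\bullet\varepsilon,z)=v\qquad(v\in B,\ \varepsilon\in P_z). \tag{2}$$

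**Lemma 3.** *Wherever $\lambda(z)=\log(\alpha,z)$ is defined,*

*(a) $[\alpha,z]=[\lambda(z),z]$;*

*(b) $\Phi_\alpha a=\Psi\big(a,\lambda(z),d\lambda(\rho a)\big)$ for all $a\in A_z$.*

*Proof.* (a) Fix $z$. By (F3), applied to complete lifts, $t\mapsto e^{\lambda_t}$ is the flow of $\beta_t=\Theta_{\lambda_t}\dot\lambda_t$. Equation (1) says that $\alpha_t-\beta_t$ vanishes at $\Phi^t_\beta z$. Equivalently, $\beta^{-1}\bullet\alpha\in P_z$. Hence $e^{-\lambda(z)}\Phi_\alpha\in N_z$.

(b) The right side of (1) is a time-dependent vector field $Y_t$ on $U\times B$, tangent to the factor $B$. View it as a section of $A|_U\times TB$. The projection to $A$ relates this section to $0$, and the anchor relates it to the vector field $Y_t$. By (F2), its time-one flow therefore sends $(a,0,0)$ to $(a,\lambda(z),d\lambda(\rho a))$.

By construction, $\Psi$ relates $Y_t$ to $\alpha_t$, and $\Psi(a,0,0)=a$. Applying (F2) to $\Psi$ gives the formula. ∎

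## 4. Small elements with trivial holonomy

**Proposition 4.** *Let $y\in U$ and $v\in B$. If $[v,y]=1_y$, then $v(y)\in Z_y$.*

*Proof.* By hypothesis there are $\varepsilon\in P_y$ and a slice $S$ through $y$ such that $\alpha=v\bullet\varepsilon$ satisfies $\Phi_\alpha=\mathrm{id}$ on $A_S$. By (2), $\lambda(z)=\log(\alpha,z)$ is defined near $y$, and $\lambda(y)=v$. Define a local section of $A$ by
$$\zeta(z)=\lambda(z)(z).$$
Then $\zeta(y)=v(y)$. By Lemma 2(b), it suffices to show that $\zeta|_S$ is a central section of $A_S$.

Fix $z\in S$ near $y$, and put $u=\lambda(z)\in B$. By Lemma 3, $e^uz=\Phi_\alpha z=z$. By (C2), $\rho(\zeta(z))=\rho(u(z))=0$. Thus $\zeta(z)\in A_S$, and every $e^{tu}$ fixes $z$. So we may define
$$T=\int_0^1e^{tu}|_{A_z}\,dt\ \in\operatorname{End}(A_z).$$
Since $\theta_{z,u}=T\circ\mathrm{ev}_z$, condition (C1) shows that $T$ is invertible.

Let $b$ be a section of $A$ with $a=b(z)\in A_S$, and put $w=d\lambda(\rho a)\in V$. By (F1) and the Leibniz rule respectively,
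$$e^ua-a=T\big([b,u](z)\big),\qquad [b,\zeta](z)=[b,u](z)+w(z).$$
Lemma 3(b) now gives
$$0=\Phi_\alpha a-a=e^ua-a+T\big(w(z)\big)=T\big([b,\zeta](z)\big).$$
Hence $[b,\zeta](z)=0$, as required. ∎

## 5. Proof of the theorem

### Part 1: charts

Fix $x\in L$. In §3 choose $V=W\oplus C$, where the sections in $C$ are central on an open set $O\ni x$ and $\mathrm{ev}_x(C)=Z_x$. Shrink $U$ and $B$ so that $e^{tv}z\in O$ for $z\in U$, $v\in B$ and $t\in[0,1]$.

Since $Z$ has constant rank on $L$, we have $\mathrm{ev}_y(C)=Z_y$ for $y\in U\cap L$. Let $p:V\to W$ be the projection along $C$. The complete lifts of elements of $C$ vanish over $O$, so $e^v=e^{pv}$ over $U$ for all $v\in B$. Lemma 3(a) thus gives
$$[\alpha,y]=[\,p\log(\alpha,y),\,y\,] \tag{3}$$
whenever the logarithm is defined. Put
$$\chi(w,y)=[w,y],\qquad (w,y)\in(W\cap B)\times(U\cap L).$$

**Claim 1.** *$\chi$ is injective on an open neighbourhood $D$ of $(0,x)$.*

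Near $(0,0,x)$ in $W\times W\times L$, define $\mu(w,w',y)=p\log(w^{-1}\bullet w',y)$. If $[w,y]=[w',y]$, then Lemma 3(a) and Proposition 4 give $\mu(w,w',y)=0$. In particular, $\mu(w,w,y)=0$.

By (2), $\mu(0,w',y)=w'$. By the inverse function theorem, the map $(w,w',y)\mapsto(w,\mu(w,w',y),y)$ is therefore injective near $(0,0,x)$. So $[w,y]=[w',y]$ forces $w'=w$ there. This proves Claim 1.

**Claim 2.** *For every plot $f$, the set $f^{-1}(\chi(D))$ is open, and $(\chi|_D)^{-1}\circ f$ is smooth on it.*

Write $f(q)=[\alpha^q,y^q]$, and suppose $f(q_0)=[w_0,y_0]$ with $(w_0,y_0)\in D$. We change the representatives $\alpha^q$ so that their logarithms exist.

By the definition of holonomy, we can write
$$\alpha^{q_0}=w_0\bullet\varepsilon\bullet\gamma,$$
where $\varepsilon\in P_{y_0}$ and $\Phi_\gamma=\mathrm{id}$ on $A_S$ for a slice $S$ through $y_0$. Being transverse to $\rho$, the submanifold $S$ contains a slice through each of its points. Hence $[\gamma,z]=1_z$ for all $z\in S$.

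By Lemma 2(a), for $q$ near $q_0$ we have $y^q=e^{u^q}z^q$, with $z^q\in S$ and $u^q$ smooth in $q$, and $u^{q_0}=0$. A conjugate of a unit is a unit, so $f(q)=[\beta^q,y^q]$, where
$$\beta^q=\alpha^q\bullet u^q\bullet\gamma^{-1}\bullet(u^q)^{-1}.$$
Now $\beta^{q_0}=w_0\bullet\varepsilon$. By (2), $w^q=p\log(\beta^q,y^q)$ is defined and smooth near $q_0$, and $w^{q_0}=w_0$. By (3), $f(q)=\chi(w^q,y^q)$. This proves Claim 2.

The group $P$ acts on $H$ by $\ell_\gamma[\alpha,y]=[\gamma\bullet\alpha,y]$, and this action preserves plots. So both claims hold for the maps $\ell_\gamma\circ\chi|_D$. As $\gamma$ and $x$ vary, their images cover $H$. These maps are themselves plots, so by Claim 2 their transition maps are smooth with open domains. They therefore form an atlas, for which the smooth maps into $H$ are exactly the plots.

In these charts the source map is $(w,y)\mapsto y$, a submersion. The target and unit maps are smooth. Products and inverses of plots are plots, by the formulas for the flow product, so multiplication and inversion are smooth.

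It remains to check the point-set conditions.

- *Source fibres are connected.* The path $t\mapsto[t\alpha,y]$ joins $1_y$ to $[\alpha,y]$.
- *Source fibres are Hausdorff.* Two arrows $g,h$ with source $y$ are equal exactly when their targets agree and $g^{-1}h=1_y$. This is a closed condition, since $L$ is Hausdorff and points of $H$ are closed.
- *$H$ is second countable.* Countably many charts cover the units. By source-connectedness, their finite products cover $H$. These products are open and second countable, since multiplication is an open map.

This proves part 1.

### Part 2: the Lie algebroid

The map $\ell_\gamma$ depends only on $\Phi_\gamma$ and commutes with right translations. So for $\beta\in\Gamma_c(A)$, the maps $\ell_{t\beta}$ form the flow of a right-invariant vector field $X_\beta$ on $H$, and $X_\beta(1_y)=\frac{d}{dt}\big|_0[t\beta,y]$.

Rescaling time in (1) gives $\frac{d}{dt}\big|_0\log(t\beta,y)=\mathrm{ev}_y^{-1}\beta(y)$. By (3), in the chart $\chi$ we therefore have
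$$X_\beta(1_y)=p\,\mathrm{ev}_y^{-1}\beta(y).$$
Thus $\kappa$ is a well-defined, smooth, surjective bundle map with kernel $Z|_L$. It preserves anchors, because $[t\beta,y]$ has target $e^{t\beta}y$.

For $\alpha,\beta\in\Gamma_c(A)$, fact (F2) says that $t\mapsto e^{s\alpha}e^{t\beta}e^{-s\alpha}$ is the flow of $e^{s\alpha}_*\beta$. Hence
$$(\ell_{s\alpha})_*X_\beta=X_{e^{s\alpha}_*\beta}.$$
Differentiating at $s=0$ gives $[X_\beta,X_\alpha]=X_{[\beta,\alpha]}$. Such sections locally generate $\Gamma(A|_L)$, so $\kappa$ preserves brackets. This proves part 2.

### Part 3: the universal property

For $\alpha\in P$, let $\sigma_\alpha(z)\in G$ be the image of $1_z$ under the time-one flow of the right-invariant vector field of $\alpha$. We use the following basic facts about Lie groupoids (see [CF, §1 and Appendix A]):

- $\alpha\mapsto\sigma_\alpha$ is a homomorphism from $P$ to the group of bisections;
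- $\Phi_\alpha$ is the derivative of conjugation by $\sigma_\alpha$;
- since $G$ is source-connected, every arrow has the form $\sigma_\alpha(x)$.

By the second fact, for $a\in A_z$ the vector $\Phi_\alpha a$ depends only on $a$, $\sigma_\alpha(z)$ and $d\sigma_\alpha(\rho a)$. So $\sigma_\alpha|_S$ determines $\Phi_\alpha|_{A_S}$.

Define $F(\sigma_\alpha(x))=[\alpha,x]$. To see that this is a well-defined homomorphism, it suffices to show that $\sigma_\alpha(x)=1_x$ implies $[\alpha,x]=1_x$.

Take a small slice $S$ through $x$. Interpolate linearly in a submersion chart for the source map at $1_x$. This gives sections $\tau_t:S\to G$ of the source map with
$$\tau_0(z)=1_z,\qquad\tau_1=\sigma_\alpha|_S,\qquad\tau_t(x)=1_x.$$
Let $j_t(z)$ be the target of $\tau_t(z)$. Then $j_t(x)=x$, and $dj_t(X)\in X+\rho(A_x)$ for $X\in T_xS$. So after shrinking $S$, all the $j_t$ are embeddings. Shrinking again, the right-translated velocities $\dot\tau_t(z)\,\tau_t(z)^{-1}\in A_{j_t(z)}$ extend to some $\varepsilon\in P$. They vanish at $z=x$, so $\varepsilon\in P_x$. By construction $\sigma_\varepsilon=\sigma_\alpha$ on $S$. Hence $\Phi_\varepsilon=\Phi_\alpha$ on $A_S$, and $[\alpha,x]=1_x$.

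Near $(0,x)\in V\times M$, the map $(v,y)\mapsto\sigma_{\gamma\bullet v}(y)$ is a chart of $G$ around $\sigma_\gamma(x)$. In this chart $F$ is the plot $[\gamma\bullet v,y]$. So $F$ is smooth and $\operatorname{Lie}(F)=\kappa$.

Any morphism inducing $\kappa$ relates the right-invariant field of $\alpha_t$ to $X_{\alpha_t}$. This determines its value at every $\sigma_\alpha(x)$, which proves uniqueness. ∎

## 6. The two notions of centre

Recall that $\mathcal{SZ}$ consists of the values of those sections that lie, at every point $z$, in the centre of the Lie algebra $\ker\rho_z$.

**Proposition 5.** *We have $Z\subset\mathcal{SZ}$, with equality at every point near which $\rho$ has constant rank. Moreover, $Z=0$ if and only if $\mathcal{SZ}=0$.*

*Proof.* A local central section multiplied by a cutoff function is central in each isotropy algebra. This gives the inclusion.

Suppose $\rho$ has constant rank near $x$. For a small slice $S$ through $x$, the algebroid $A_S=\ker\rho|_S$ has zero anchor, so its bracket is pointwise. A pointwise central section thus restricts to a central section of $A_S$. Lemma 2(b) gives $\mathcal{SZ}_x=Z_x$.

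Such points are dense, so a nonzero pointwise central section is nonzero at one of them. This gives the last assertion. ∎

**Example.** Let $M=\mathbb R$, and let $A$ have a frame $e_1,e_2$ with
$$\rho(e_1)=x^2\partial_x,\qquad\rho(e_2)=0,\qquad[e_1,e_2]=x\,e_2 .$$
The isotropy algebra is $\mathbb Re_2$ for $x\ne0$, and it is the abelian algebra $\mathbb R^2$ at $0$. Hence $\mathcal{SZ}=\mathbb Re_2$ everywhere.

A central section has the form $fe_2$ with $0=[e_1,fe_2]=x(xf)'e_2$. Near $0$ this forces $f=0$, so $Z_0=0$. By the theorem, the restriction of $\operatorname{Hol}(A)$ to the leaf $\{0\}$ has dimension $2$. But $A_0/\mathcal{SZ}_0$ has dimension $1$.

The discrepancy can also be seen without the theorem. Slices through $0$ are open intervals. If $\varepsilon(0)=0$, then $[\varepsilon,\Gamma(A)]\subset x^2\Gamma(A)$. So the holonomy group at $0$ acts on $\Gamma(A)/x^2\Gamma(A)$. The time-one flow of $se_1+re_2$, cut off away from $0$, acts by
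$$e_1\mapsto e_1+rx\,e_2,\qquad e_2\mapsto e_2-sx\,e_2 .$$
Distinct pairs $(s,r)\in\mathbb R^2$ therefore have distinct holonomy.

Consequently, Theorem 6.13 and Corollary 6.20 of [JV] must be read with $Z$ in place of $\mathcal{SZ}$. The difference arises in their Lemma 6.4, which asserts that a small bisection with central values acts trivially on $A$. Here the bisection $\exp(re_2)$ has central values but moves $e_1$ for every $r\neq 0$. Their proof of longitudinal smoothness also passes through that lemma, whereas the proof above is independent of it.
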